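\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cW{{\cal W}}
\def\bx{\bm{x}}
\def\by{\bm{y}}
\def\bX{\bm{X}}
\def\bY{\bm{Y}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}

\begin{document}
\title{A short proof of universal channel coding\\ for general output alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi constructed universal codes for smooth parametric families of memoryless
channels with a finite input alphabet and a general output alphabet, and evaluated
their error exponent and second order performance.
We give a short, self-contained proof of his theorems.
Our decoder mixes posterior distributions of the input instead of distributions of
the output. Markov's inequality then controls the wrong codewords at every
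individual output, and no formula of Clarke--Barron type is needed.
For the exponent, the proof uses only the separability of the family, which is
automatic for densities on Euclidean space, and it improves Hayashi's bound to
Gallager's random coding exponent.
The second order results follow from the same construction.
\end{abstract}

\section{Introduction}
A wireless receiver observes real-valued signals, and it seldom knows the gain or
the noise distribution exactly. One therefore wants a single code that performs
well on each channel of a given family.
For finite alphabets, Csisz\'ar and K\"orner \cite{CK} obtained such a code from
the packing lemma and the maximum mutual information decoder.
Hayashi \cite{Ha} treated a general output alphabet under parametric assumptions.
His main theorem bounds the error exponent, and two further theorems concern the
second order rate.
His decoder approximates the conditional and the unconditional output
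distributions by Bayesian mixtures.
Both approximations may fail only with superexponentially small probability.
To ensure this, he proves a R\'enyi version of the Clarke--Barron formula, by
Laplace's method for exponential families and by two further constructions for
other families.

Another approach is due to Feder and Lapidoth \cite{FL}; see Elkayam and Feder
\cite{EF} for a recent treatment.
It merges the decoders of subexponentially many representative channels and
selects a codebook that is good for all representatives.
Two changes of measure, each requiring a likelihood ratio bound outside an
exponentially rare set, then carry the result to the remaining channels.
For the exponent, one could also quantize the output more and more finely and
invoke \cite{CK}, but this takes the whole finite-alphabet theorem as an ingredient.

In this paper, we prove Hayashi's three theorems directly.
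The proof of the main one consists of an averaging argument for the encoder,
Markov's inequality for the decoder, and the bounded convergence theorem.
It has no exceptional sets and no change of measure, and it quotes no coding theorem.

For the encoder, we keep Hayashi's idea \cite{Ha,Ha1} that a condition on the joint
types of pairs of codewords can stand in for random coding.
We need the condition only on average over the pairs, and in this form it is proved
in a few lines. Averaged packing conditions are known; see, e.g., \cite{NAP}.

For the decoder, we use a metric whose mean over a random codeword is one at every
output. Such a metric is a ratio of a posterior to the prior, a form studied by
Lomnitz and Feder \cite{LF} and also used in \cite{AZ,EF}.
The resulting error bound is a fixed-codebook version of the bounds in
\cite{PPV,MG}, and the tilting of the metric comes from Gallager \cite{Gal}.
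Countable mixtures are a standard device of universal source coding.
The simplification comes from combining these tools.
The normalization survives mixing and does not involve the channel.
Hence the true channel enters only through one single-letter expectation, whose
integrand we can take to be bounded.

Section \ref{s2} fixes the notation and the assumptions, and Section \ref{s3}
states the results. Sections \ref{s4} and \ref{s5} treat the encoder and the
decoder. Section \ref{s6} completes the proof of the main theorem.
Section \ref{s7} proves the second order results, with one computation left to the
Appendix.

\section{Preliminary}\label{s2}
\subsection{Information quantities}
Let $\cX=\{1,\ldots,d\}$, and let $\cY$ be a measurable space with a measure $\mu$.
A channel $W=(W_x)_{x\in\cX}$ consists of distributions on $\cY$ with
$\mu$-densities $w_x$.
We fix an arbitrary distribution $P$ on $\cX$ and omit it from the notation.
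After deleting the letters of probability zero, we have $p:=\min_xP(x)>0$.
Put $w_P:=\sum_xP(x)w_x$.
The symbols $\EE_W$ and $\PP_W$ refer to independent pairs
$(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ with the law $P(x)W_x(dy)$.
Bold letters denote sequences of length $n$, and logarithms are natural.

As in \cite{Ha}, $I(W)$ and $V(W)$ are the mean and the variance of
$\log(w_X(Y)/w_P(Y))$ under $\PP_W$, and for $s\in[0,1]$,
\[
sI_{1-s}(W):=-\sup_Q\log\EE_W\Big[\Big(\frac{Q(Y)}{w_X(Y)}\Big)^{s}\Big],
\]
where $Q$ ranges over probability densities.
Gallager's function is defined for $s\in[0,1]$ by
\[
E_0(s,W):=-\log\int A_{W,s}^{1+s}\,d\mu,\qquad
A_{W,s}(y):=\sum_xP(x)w_x(y)^{\frac1{1+s}}.
\]
Taking $Q=e^{E_0(s,W)}A_{W,s}^{1+s}$ and $U=Q(Y)/w_X(Y)$, we obtain from Jensen's
inequality that
$\EE_W[U^s]\ge(\EE_W[U^{s/(1+s)}])^{1+s}=e^{-E_0(s,W)}$. Thus
\begin{align}
sI_{1-s}(W)\le E_0(s,W).\label{comp}
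\end{align}

\subsection{General assumptions}
We use the Hellinger distance $h$ between channels, given by
\[
h(W,W')^2:=\sum_xP(x)\int\big(\sqrt{w_x}-\sqrt{w'_x}\big)^2d\mu .
\]
A family of channels is {\it separable} when it has a countable $h$-dense subset.
If $L^2(\mu)$ is separable, then so is every family. This is the case for the
Lebesgue measure on $\RR^r$ and for the counting measure on a countable set.

For the second order, we consider a family $\{W_\theta\}_{\theta\in\Theta}$ with
$\Theta\subset\RR^k$. It satisfies {\it Condition H} when, for each fixed
$\theta\in\Theta$,
\[
h(W_\theta,W_{\theta'})=O(\|\theta'-\theta\|)\quad
\hbox{as }\theta'\to\theta\hbox{ in }\Theta .
\]
Such a family is a continuous image of $\Theta$, and so it is separable.

Each of Conditions B, D, and F of \cite{Ha} implies Condition H.\footnote{The
statement of \cite[Theorem 2]{Ha} also names Conditions A and C. These are the
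versions of B and D for a family of distributions, and the same argument applies.}
Indeed, the relative entropy $D$ and the R\'enyi relative entropy $D_2$ obey the
standard inequalities
$\int(\sqrt{w_x}-\sqrt{w'_x})^2d\mu\le D(W_x\|W'_x)\le D_2(W_x\|W'_x)$.
Condition B says that each $\{W_{\theta,x}\}_\theta$ is an exponential family with
a $C^2$ potential $\phi_x$, so that
\[
D(W_{\theta,x}\|W_{\theta',x})
=\phi_x(\theta')-\phi_x(\theta)-(\theta'-\theta)\cdot\nabla\phi_x(\theta)
=O(\|\theta'-\theta\|^2).
\]
Conditions D and F require, among other things, that
$\epsilon^{-2}D_2(W_{\theta,x}\|W_{\theta+\epsilon\xi,x})$ converge as
$\epsilon\to0$, uniformly in the unit vector $\xi$, to a quadratic form in $\xi$.
This gives $D_2(W_{\theta,x}\|W_{\theta',x})=O(\|\theta'-\theta\|^2)$.

\section{Main results}\label{s3}
\subsection{Exponential evaluation}
A code $\Phi_n$ of size $M$ consists of codewords $\bx_1,\ldots,\bx_M\in\cX^n$ and
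a measurable decoder $\cY^n\to\{1,\ldots,M\}$, all deterministic.
We write $e_W(\Phi_n)$ for its average error probability on the memoryless channel
$W^n_{\bx}:=W_{x_1}\times\cdots\times W_{x_n}$.
We round the code sizes of \cite{Ha} up to integers, and we read its one-sided
bounds on limits as bounds on lower or upper limits.

\begin{theorem}\label{T1}
Let $\cW$ be a separable family of channels, for instance one satisfying
Condition B, D, or F, and let $R$ be a real number.
There are codes $\Phi_n$ of size $\lceil e^{nR}\rceil$ such that, for every
$W\in\cW$ and every $R_1>R$,
\begin{align}
\liminf_{n\to\infty}\frac{-1}{n}\log e_W(\Phi_n)
&\ge\max_{s\in[0,1]}\big(E_0(s,W)-sR\big)\label{main}\\
&\ge\min\Big(\max_{s\in[0,1]}\big(sI_{1-s}(W)-sR_1\big),\,R_1-R\Big).\label{old}
\end{align}
\end{theorem}

The quantity in \eqref{old} is the bound of \cite[Theorem 1]{Ha}.
Inequality \eqref{old} is immediate from \eqref{comp} and $R_1>R$.
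Inequality \eqref{main} is proved in Sections \ref{s4}--\ref{s6}.

\subsection{Second order evaluation}
Let $G$ be the standard normal distribution function.
We abbreviate $I(W_\theta)$, $V(W_\theta)$, and $e_{W_\theta}$ to $I(\theta)$,
$V(\theta)$, and $e_\theta$.
The next two theorems contain Theorems 2 and 3 of \cite{Ha}.

\begin{theorem}\label{T2}
Let $\{W_\theta\}_{\theta\in\Theta}$ satisfy Condition H, and let $R_1^*,R_2^*$ be
real numbers. There are codes $\Phi_n$ of size
$\lceil\exp(nR_1^*+\sqrt nR_2^*-n^{1/4})\rceil$ such that every $\theta\in\Theta$
with $V(\theta)>0$ satisfies
\[
\limsup_{n\to\infty}e_\theta(\Phi_n)\le
\begin{cases}
0&\hbox{if }I(\theta)>R_1^*,\\
G\big(R_2^*/\sqrt{V(\theta)}\big)&\hbox{if }I(\theta)=R_1^*.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T3}
The codes of Theorem \ref{T2} can be chosen to have the following property as well.
Suppose that $I$ is differentiable and $V$ is continuous at $\theta_1\in\Theta$,
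with $V(\theta_1)>0$. Then, for $\theta=\theta_1+\theta_2/\sqrt n\in\Theta$,
\[
e_\theta(\Phi_n)\le o(1)+
\begin{cases}
0&\hbox{if }I(\theta_1)>R_1^*,\\
G\Big(\dfrac{R_2^*-\theta_2\cdot\nabla I(\theta_1)}{\sqrt{V(\theta_1)}}\Big)
&\hbox{if }I(\theta_1)=R_1^*,
\end{cases}
\]
where $o(1)$ is uniform for $\theta_2$ in any bounded set.
\end{theorem}

\section{Method of types and universal encoder}\label{s4}
We call a function of one or two sequences {\it symmetric} when it is unchanged by
applying one permutation of the $n$ positions to all of its arguments.
A symmetric function on $\cX^n$ depends only on the type, i.e., the empirical
distribution, of its argument. A symmetric function on $\cX^n\times\cX^n$ depends
only on the joint type. The numbers of types and of joint types are both at most
\[
K:=(n+1)^{d^2}.
\]
Let $\bX$ and $\bX'$ be independent with the law $P^n$.
In this section and the next, the second inequality of each lemma is needed only
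for the second order.

\begin{lemma}\label{L1}
For all $n\ge1$ and $M\ge2$, there are $\bx_1,\ldots,\bx_M\in\cX^n$ such that all
symmetric functions $f:\cX^n\times\cX^n\to[0,\infty)$ and $g:\cX^n\to[0,1]$ satisfy
\begin{align}
\frac1{M(M-1)}\sum_{m\ne m'}f(\bx_m,\bx_{m'})&\le2K\,\EE f(\bX,\bX'),\label{pair}\\
\frac1M\sum_mg(\bx_m)&\le\EE g(\bX)+\frac{2K}{\sqrt M}.\label{single}
\end{align}
\end{lemma}

\begin{IEEEproof}
Draw the codewords independently from $P^n$.
For a joint type $J$, let $\pi(J)>0$ be its probability under $(\bX,\bX')$, and let
$\hat\pi(J)$ be the fraction of ordered pairs $m\ne m'$ for which
$(\bx_m,\bx_{m'})$ has joint type $J$.
For a type $T$, define $\pi(T)$ and $\hat\pi(T)$ in the same way from single
codewords.
Then $\hat\pi(J)$ has mean $\pi(J)$, and $\hat\pi(T)$ has mean $\pi(T)$ and
variance at most $1/M$. Hence
\[
\sum_J\frac{\hat\pi(J)}{\pi(J)}+\sqrt M\sum_T|\hat\pi(T)-\pi(T)|
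\]
has mean at most $2K$. Choose an outcome for which it is at most $2K$.
Then $\hat\pi(J)\le2K\pi(J)$ for every $J$, which gives \eqref{pair}, and
$\sum_T|\hat\pi(T)-\pi(T)|\le2K/\sqrt M$, which gives \eqref{single}.
\end{IEEEproof}

\section{Universal decoder}\label{s5}
A {\it normalized metric} is a symmetric measurable function
$S:\cX^n\times\cY^n\to(0,\infty)$ with
\begin{align}
\sum_{\bx}P^n(\bx)S(\bx,\by)=1\quad\hbox{for every }\by\in\cY^n.\label{norm}
\end{align}
Let $\Phi[M,S]$ be the code that uses the codewords of Lemma \ref{L1} and decodes
$\by$ to the smallest $m$ maximizing $S(\bx_m,\by)$.

\begin{lemma}\label{L2}
For every channel $W$, every $s\in[0,1]$, and every $t>0$,
\begin{align}
e_W(\Phi[M,S])&\le2KM^s\,\EE_W[S(\bX,\bY)^{-s}],\label{b1}\\
e_W(\Phi[M,S])&\le\PP_W\{S(\bX,\bY)\le t\}+\frac{2K}{\sqrt M}+\frac{2KM}{t}.
\label{b2}
\end{align}
\end{lemma}

\begin{IEEEproof}
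Since the channel is memoryless, the functions
\[
g(\bx):=W^n_{\bx}\{\by\mid S(\bx,\by)\le t\},\qquad
f(\bx,\bx'):=W^n_{\bx}\{\by\mid t<S(\bx,\by)\le S(\bx',\by)\}
\]
are symmetric. The union bound gives
\begin{align}
e_W(\Phi[M,S])\le\frac1M\sum_m\Big(g(\bx_m)+\sum_{m'\ne m}f(\bx_m,\bx_{m'})\Big).
\label{union}
\end{align}
For fixed $\bx$ and $\by$, Markov's inequality and \eqref{norm} show that
$S(\bX',\by)\ge S(\bx,\by)$ has probability at most $1/S(\bx,\by)$.
Writing $S$ for $S(\bX,\bY)$, we thus have
\[
\EE g(\bX)=\PP_W\{S\le t\},\qquad
\EE f(\bX,\bX')\le\EE_W[S^{-1}1_{\{S>t\}}]\le1/t .
\]
Now take $t=M$ and apply \eqref{pair} to the function $g(\bx)+(M-1)f(\bx,\bx')$.
This bounds \eqref{union} by $2K\,\EE_W\min(1,M/S)$, and \eqref{b1} follows from
$\min(1,a)\le a^s$.
For \eqref{b2}, apply \eqref{single} to $g$ and \eqref{pair} to $f$ in \eqref{union}.
\end{IEEEproof}

Our metrics are built from the single-letter functions
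\[
q_W^{s,\delta}(x,y):=(1-\delta)\frac{w_x(y)^{\frac1{1+s}}}{A_{W,s}(y)}+\delta
\qquad(0\le s\le1,\ 0\le\delta<1),
\]
where the fraction is taken to be $1$ if $A_{W,s}(y)=0$.
Each such $q$ satisfies $\delta\le q\le1/p$ and $\sum_xP(x)q(x,y)=1$.
Hence, when $\delta>0$, the product $\prod_{i=1}^nq(x_i,y_i)$ is a normalized
metric, and so is any countable convex combination of such products.

\section{Error exponent}\label{s6}
\begin{IEEEproof}[Proof of Theorem \ref{T1}]
A code of size one makes no error, so we assume $R>0$.
Let $q_1,q_2,\ldots$ list the functions $q_{W'}^{s',\delta}$, where $W'$ runs over
a countable dense subset of $\cW$, and $s'\in[0,1]$ and $\delta\in(0,1)$ are
rational. Put
\[
S_n(\bx,\by):=\sum_{j=1}^\infty2^{-j}\prod_{i=1}^nq_j(x_i,y_i),\qquad
\Phi_n:=\Phi[\lceil e^{nR}\rceil,S_n].
\]
Fix $W\in\cW$ and $s\in[0,1]$, and let $F$ be the left-hand side of \eqref{main}.
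Keeping only the $j$th term of $S_n$ in \eqref{b1}, we get
$e_W(\Phi_n)\le2K(2^j\lceil e^{nR}\rceil)^s(\EE_W[q_j^{-s}])^n$.
Since $K$ is polynomial in $n$,
\begin{align}
F\ge-\log\EE_W[q_j^{-s}]-sR\quad\hbox{for every }j.\label{everyj}
\end{align}

Fix a rational $\delta\in(0,1)$. Take rationals $s_l\to s$ in $[0,1]$ and channels
$W^{(l)}$ in the dense subset with $h(W^{(l)},W)\to0$.
After passing to a subsequence, their densities converge $\mu$-almost everywhere.
As $A_{W,s}(Y)>0$ almost surely, we have
$q_{W^{(l)}}^{s_l,\delta}\to q_W^{s,\delta}$ almost surely under $\PP_W$.
All these functions are at least $\delta$, so bounded convergence gives the first
step of
\begin{align*}
\inf_j\EE_W[q_j^{-s}]
&\le\EE_W[(q_W^{s,\delta})^{-s}]\\
&\le(1-\delta)^{-s}\int\sum_xP(x)w_x^{\frac1{1+s}}A_{W,s}^s\,d\mu
=(1-\delta)^{-s}e^{-E_0(s,W)}.
\end{align*}
The second step uses $q_W^{s,\delta}\ge(1-\delta)q_W^{s,0}$.
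Letting $\delta\to0$ and using \eqref{everyj}, we obtain $F\ge E_0(s,W)-sR$.
Since $s$ was arbitrary, \eqref{main} follows.
\end{IEEEproof}

\section{Second order}\label{s7}
Write $q_W:=q_W^{0,0}$, so that $\log q_W(X,Y)$ has mean $I(W)$ and variance $V(W)$
under $\PP_W$. The following estimate takes the place of bounded convergence.
It is a conditional form of a known comparison between the relative entropy and the
Hellinger distance \cite{BM,YB}, and it is proved in the Appendix.

\begin{lemma}\label{L3}
There is a constant $c$, depending only on $p$, such that all channels $W,W'$ and
all $\delta\in(0,1)$ satisfy
\[
\EE_W\log\frac{q_W}{q_{W'}^{0,\delta}}
\le c\,\big(h(W,W')^2+\delta\big)\log\frac2\delta .
\]
\end{lemma}

We also use the Berry--Esseen theorem \cite[Section XVI.5]{Fe}.
If $Z_1,\ldots,Z_n$ are independent copies of $Z$, with mean $I$ and variance
$V>0$, then the distribution function of $\sum_i(Z_i-I)/\sqrt{nV}$ differs from $G$
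by at most $3\,\EE|Z-I|^3/(V^{3/2}\sqrt n)$.
For $Z=\log q_W(X,Y)$, the third moment is bounded uniformly in $W$, because
$\EE_We^{|Z|}\le\EE_W[q_W+q_W^{-1}]\le1/p+1$.

\begin{IEEEproof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $M_n$ be the prescribed size. Either $M_n=1$ for all large $n$, and there is
nothing to prove, or $M_n$ grows faster than every power of $n$.
We assume the latter and take $n$ large.
Divide $[-n,n)^k$ into cubes of side $1/n$, and form $\Theta_n$ by choosing one
point of $\Theta$ from each cube that meets $\Theta$.
Then $|\Theta_n|\le(2n^2)^k$. Put
\[
S_n(\bx,\by):=\frac1{|\Theta_n|}\sum_{\tau\in\Theta_n}
\prod_{i=1}^nq_{W_\tau}^{0,1/n}(x_i,y_i),\qquad
\Phi_n:=\Phi[M_n,S_n].
\]

Fix $\theta_1\in\Theta$ and $C\ge0$. Let the true channel be $W=W_\theta$ with
$\|\theta-\theta_1\|\le C/\sqrt n$. All estimates below are uniform in such $\theta$.
For large $n$, some $\tau\in\Theta_n$ lies within $\sqrt k/n$ of $\theta_1$.
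Condition H at $\theta_1$ and the triangle inequality give
$h(W,W_\tau)=O(1/\sqrt n)$. Define
\[
L:=\sum_{i=1}^n\log q_W(X_i,Y_i),\qquad
\Delta:=L-\sum_{i=1}^n\log q_{W_\tau}^{0,1/n}(X_i,Y_i),
\]
so that $\log S_n(\bX,\bY)\ge L-\Delta-\log|\Theta_n|$.
Lemma \ref{L3} gives $\EE_W\Delta\le O(\log n)$, and the normalization of
$q_{W_\tau}^{0,1/n}$ gives $\EE_We^{-\Delta}\le1$.
Since $\max(\Delta,0)\le\Delta+e^{-\Delta}$, Markov's inequality yields
$\PP_W\{\Delta>n^{1/4}\}=o(1)$.
Therefore \eqref{b2} with $t=nKM_n$ gives
\[
e_\theta(\Phi_n)\le\PP_W\{L\le nR_1^*+\sqrt nR_2^*+O(\log n)\}+o(1).
\]
If $V(\theta)$ stays bounded away from zero, the Berry--Esseen theorem turns this into
\begin{align}
e_\theta(\Phi_n)\le
G\Big(\frac{\sqrt n\,(R_1^*-I(\theta))+R_2^*}{\sqrt{V(\theta)}}\Big)+o(1).
\label{final}
\end{align}
The case $\theta=\theta_1$ is Theorem \ref{T2}.
In Theorem \ref{T3}, we have $V(\theta)=V(\theta_1)+o(1)$ and
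$\sqrt n\,(I(\theta)-I(\theta_1))=\theta_2\cdot\nabla I(\theta_1)+o(1)$, uniformly
for $\|\theta_2\|\le C$. Substituting these into \eqref{final} proves both of its
cases.
\end{IEEEproof}

\section{Conclusion}
We have derived the three theorems of \cite{Ha} from Lemma \ref{L2}, which holds
for one codebook and all channels at once.
Because the metric is normalized over the input, we never had to approximate an
output distribution by a mixture.
This removes the R\'enyi version of the Clarke--Barron formula, the separate
decoders for Conditions B, D, and F, and the auxiliary rate $R_1$.
It also shows that smoothness is not needed for the exponent: for a given $P$ and
$R$, one sequence of codes attains Gallager's exponent on every channel from $\cX$
to $\RR^r$ that has densities.
As in \cite{Ha}, this guarantee is for each fixed channel, and we do not claim that
the convergence is uniform over the family.

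\appendix[Proof of Lemma \ref{L3}]
Write $q:=q_W$, $q':=q_{W'}$, $r:=q_{W'}^{0,\delta}=(1-\delta)q'+\delta$, and
$h:=h(W,W')$. Let $\nu$ be the probability measure $P(x)w_P(y)\mu(dy)$, and let
$\|\cdot\|$ be the norm of $L^2(\nu)$.
The functions $q$, $q'$, and $r$ are probability densities with respect to $\nu$,
and $q$ is the density of $(X,Y)$ under $\PP_W$. Hence
\[
\EE_W\log\frac qr=\int r\,\psi\big(\sqrt{q/r}\big)\,d\nu,\qquad
\psi(u):=2u^2\log u-u^2+1 .
\]
The ratio $\psi(u)/(u-1)^2$ extends continuously to $[0,\infty)$ and is $O(\log u)$
as $u\to\infty$. Since $q/r\le1/(p\delta)$, there is a constant $c'$, depending
only on $p$, such that
\begin{align}
\EE_W\log\frac qr\le c'\,\|\sqrt q-\sqrt r\|^2\log\frac2\delta .\label{kl}
\end{align}
Next, we have the identity
\[
\sqrt{w_P}\,\big(\sqrt q-\sqrt{q'}\big)
=\big(\sqrt{w_x}-\sqrt{w'_x}\big)+\big(\sqrt{w'_P}-\sqrt{w_P}\big)\sqrt{q'} .
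\]
In $L^2(P\times\mu)$, the first term on the right has norm $h$.
The second has norm at most $h$, because $\sum_xP(x)q'(x,y)=1$ and, by the triangle
inequality in $L^2(P)$,
$(\sqrt{w'_P}-\sqrt{w_P})^2\le\sum_xP(x)(\sqrt{w'_x}-\sqrt{w_x})^2$.
Thus $\|\sqrt q-\sqrt{q'}\|\le2h$.
Finally, $\|\sqrt{q'}-\sqrt r\|^2\le\int|q'-r|\,d\nu\le2\delta$.
Hence $\|\sqrt q-\sqrt r\|^2\le8h^2+4\delta$, and \eqref{kl} proves the lemma.
\hfill\IEEEQED

\end{document}
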